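# Holonomic constraints in quantum mechanics over infinite times

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum particle is held near a compact submanifold by a potential $\lambda^4W$. Froese and Herbst found its limiting motion as $\lambda\to\infty$ on bounded time intervals. We show that, after a small correction to the limiting Hamiltonian, the convergence is uniform on the whole time axis, provided $\lambda$ avoids a set whose measure beyond $\Lambda$ is $O(\Lambda^{-N})$ for every $N$. For generic potentials such a set is unavoidable. The result comes from a decoupling theorem that allows anharmonic $W$ and varying normal frequencies, holds up to energy $\lambda^{3-\epsilon}$, and has an optimal error bound.

## 1. Introduction

Consider a particle in $\mathbb R^{n+m}$ with Hamiltonian
$$H_\lambda=-\tfrac12\Delta+V+\lambda^4W,$$
where $W\ge0$ vanishes exactly on a compact $n$-dimensional submanifold $\Sigma$. A state of energy $O(\lambda^2)$ stays within a distance of order $1/\lambda$ from $\Sigma$ and oscillates rapidly in the normal directions. The problem is to describe its motion for large $\lambda$.

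Froese and Herbst [FH] did this when $W$ is exactly quadratic in the normal variable and the normal frequencies are constant along $\Sigma$. After a dilation of the normal variable, $e^{-itH_\lambda}$ is approximated strongly, on bounded time intervals, by the group generated by $H_B+\lambda^2H_O$. Here $H_O$ is the normal oscillator and $H_B$ is a Schrödinger operator on the normal bundle. An averaging theorem then replaces $H_B$ by an operator $\bar H_B$ commuting with $H_O$.

Wachsmuth and Teufel [WT] treated confining potentials of varying shape. For a simple isolated band and energies $O(\lambda^2)$, their error is $O(|t|/\lambda)$ in the present units. Lampart and Teufel [LT] reached errors $O(\lambda^{-N}|t|)$ for every $N$ on bundles with compact fibres. These bounds grow with time, and the two-sided comparison of spectra in [LT] is confined to energies below the second band.

There is a real obstruction to going further. An excited normal mode at rest on $\Sigma$ has the same energy as a lower mode moving along $\Sigma$ with speed of order $\lambda$. Their coupling is smaller than any power of $1/\lambda$, but if the energies agree closely enough it eventually turns one into the other. This is an instance of Arnold's distinction between modes and quasimodes [A].

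We show that such coincidences are rare, and that without them the constrained description is valid forever. By the virial theorem, a level in the normal mode of energy $\lambda^2E$ moves with velocity about $2\lambda E$ as $\lambda$ varies. Levels of different modes therefore pass each other quickly.

The idea of varying a parameter and comparing eigenvalue velocities is taken from Hassell [H]; see also [CdV], [GH] and [LZ]. Hillairet and Judge [HJ] study crossings of eigenvalue branches in thin domains. Our estimate for close levels, Lemma 5.4, uses concavity much as it is used in statistical mechanics to bound fluctuations. The almost invariant projections of Lemma 5.2 are those of Nenciu and Sordoni [N], [NS], also used in [WT] and [LT]. The new point is that for most $\lambda$ they are close to exact spectral projections.

The results are stated in Section 2, and Section 3 tests them on examples. Section 4 contains co-ordinate expressions, and the proofs occupy Sections 5 and 6.

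## 2. Constraints for all time

Let $\Sigma$ be a smooth compact submanifold of $\mathbb R^d$ without boundary, of dimension $n\ge1$ and codimension $m\ge1$. Let $V$ and $W$ be smooth and real, with $V$ bounded below. We assume that $W\ge0$, that $W^{-1}(0)=\Sigma$, that $W\ge w_0>0$ outside a compact set, and that the normal Hessian $A(\sigma)$ of $W$ is positive definite. Its eigenvalues are $\omega_1^2,\dots,\omega_m^2$.

Fix a small tubular neighbourhood $\mathcal U_\delta=\{\sigma+\nu:\nu\in N_\sigma\Sigma,\ |\nu|<\delta\}$. Let $T_\nu$ be the shape operator, so that the volume element is $\varrho\,d\sigma\,d\nu$ with $\varrho=\det(1-T_\nu)$. Choose $\chi\in C_0^\infty(\mathcal U_\delta)$ with $0\le\chi\le1$ and $\chi=1$ on $\mathcal U_{\delta/2}$. We pass to the normal bundle by the contraction $J=J_\lambda:L^2(\mathbb R^d)\to L^2(N\Sigma,d\sigma\,dy)$,
$$(Ju)(\sigma,y)=\lambda^{-m/2}(\chi\varrho^{1/2}u)(\sigma+y/\lambda).$$

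Write $W_j(\sigma,y)$ for the term of degree $j$ in the Taylor series of $y\mapsto W(\sigma+y)$, and $\nabla$ for the horizontal gradient of the normal connection. Set
$$H_O=-\tfrac12\Delta_y+W_2,\qquad H_B=\tfrac12\nabla^*\nabla+(V+K)|_\Sigma,$$
where $K=-\frac12\varrho^{1/2}\Delta\varrho^{-1/2}$. The operator $H_O$ acts in each fibre as an oscillator $H_O(\sigma)$.

Call a set $\mathcal E\subset[1,\infty)$ *thin* if the outer measure of $\mathcal E\cap[\Lambda,\infty)$ is $O(\Lambda^{-N})$ for every $N$.

We first take the $\omega_j$ to be constant. For an eigenvalue $E$ of $H_O$, let $\Pi_E$ be its eigenprojection and let $R_E=(H_O-E)^{-1}(1-\Pi_E)$. Assume that
$$\Pi_EW_3\Pi_E=0\quad\text{for all }E.\tag{2.1}$$
This holds if $W_3=0$, and also if there is no relation $\omega_i=\omega_j+\omega_k$. Define
$$\bar H=\bigoplus_E\Pi_E\,(H_B+W_4-W_3R_EW_3)\,\Pi_E .$$
For quadratic $W$ this is $\bar H_B$. Each summand is an operator of Laplace type on a vector bundle of finite rank over $\Sigma$. Hence $L^2(N\Sigma)$ is the orthogonal sum of the finite dimensional joint eigenspaces $\mathcal F$ of $H_O$ and $\bar H$.

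If $H_O=E$ on $\mathcal F$, put $q=2$ when all functions in $\operatorname{Ran}\Pi_E$ have the same parity in $y$, and $q=1$ otherwise. For example, $q=2$ when $m=1$.

**Theorem 2.1.** *Suppose that the $\omega_j$ are constant and that (2.1) holds.*

*(a) There are a thin set $\mathcal E$ and self-adjoint operators $\Theta_\lambda$, leaving each $\mathcal F$ invariant with $\|\Theta_\lambda|_{\mathcal F}\|\le C_{\mathcal F}\lambda^{-q}$, such that for every $\psi\in L^2(N\Sigma)$*
$$\lim_{\substack{\lambda\to\infty\\ \lambda\notin\mathcal E}}\ \sup_{t\in\mathbb R}\big\|Je^{-itH_\lambda}J^*\psi-e^{-it(\lambda^2H_O+\bar H+\Theta_\lambda)}\psi\big\|=0 .$$
*For $\psi\in\mathcal F$ the supremum is $O(1/\lambda)$.*

*(b) For all large $\lambda$, all $t$ and all unit vectors $\psi\in\mathcal F$,*
$$\big\|Je^{-itH_\lambda}J^*\psi-e^{-it(\lambda^2H_O+\bar H)}\psi\big\|\le C_{\mathcal F}(\lambda^{-1}+|t|\lambda^{-q}).$$
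*If $W_3=W_4=0$, the same bound holds with $H_B$ in place of $\bar H$.*

Part (b) is of the same kind as the results of [WT]. By density it gives the limits of [FH] for $|t|=o(\lambda)$. Part (a) is the main result. One would like it to hold with no exceptional set, but this is false.

**Theorem 2.2.** *Assume the hypotheses of Theorem 2.1. Let $B$ be a closed ball disjoint from $\Sigma$, and let $\mathcal V$ be the Fréchet space of real smooth functions supported in $B$. For $v$ in a residual subset of $\mathcal V$, the following holds with $V+v$ in place of $V$. For every $\mathcal F$ on which $H_O$ exceeds its lowest eigenvalue, there are a unit vector $\psi\in\mathcal F$ and a sequence $\lambda_j\to\infty$ such that*
$$\liminf_{j\to\infty}\ \sup_t\ \operatorname{dist}\big(J_{\lambda_j}e^{-itH_{\lambda_j}}J_{\lambda_j}^*\psi,\ \mathcal F\big)\ge\tfrac12 .$$

Now we drop (2.1) and let the frequencies vary. A *gap* is a smooth function $\gamma>0$ on $\Sigma$ such that $\gamma(\sigma)$ is never an eigenvalue of $H_O(\sigma)$. Let $\Pi$ be the fibrewise spectral projection of $H_O(\sigma)$ below $\gamma(\sigma)$. There is always a gap just above the lowest eigenvalue. If $m=1$ there is one between any two consecutive eigenvalues. Let $F_M$ be the spectral projection of $H_\lambda$ for $(-\infty,M\lambda^2]$.

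**Theorem 2.3.** *Let $\gamma$ be a gap and let $0<\epsilon<1$.*

*(a) Suppose that $\gamma$ is constant. There are a thin set $\mathcal E$ and a constant $C$ such that, for each $\lambda\notin\mathcal E$, some spectral projection $S$ of $H_\lambda$ satisfies*
$$\|(\Pi J-JS)F_M\|\le CM/\lambda\qquad\text{for all }1\le M\le\lambda^{1-\epsilon}.\tag{2.2}$$
*In particular, for these $\lambda$ and $M$,*
$$\sup_{t\in\mathbb R}\big\|[J^*\Pi J,e^{-itH_\lambda}]F_M\big\|\le CM/\lambda .\tag{2.3}$$

*(b) For arbitrary $\gamma$, put $G=\chi W/\gamma$. For almost every $\theta\in\mathbb R$, the conclusions of (a) hold with $V+\theta G$ in place of $V$.*

There is also an effective equation in this generality. Suppose that $H_O(\sigma)$ has exactly one eigenvalue $E(\sigma)$, of any multiplicity, between two gaps $\gamma_-<\gamma_+$. Define $\Pi_E$ and $R_E$ fibrewise. Let $L_\lambda$ be the dilated Hamiltonian (4.1), and put
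$$L_E=\Pi_E\,(L_\lambda-\lambda^{-2}L_\lambda R_EL_\lambda)\,\Pi_E .$$
This is the second order effective operator of [WT] and [LT], written in our setting.

**Theorem 2.4.** *Suppose that $\gamma_\pm$ are constant. Alternatively, replace $V$ by $V+(\theta_-/\gamma_-+\theta_+/\gamma_+)\chi W$, with $(\theta_-,\theta_+)$ outside a certain null set. Fix $M\ge1$.*

*For $\lambda$ outside a thin set there are a finite dimensional space $\mathcal R\subset\operatorname{Ran}\Pi_E$ and a self-adjoint operator $\tilde L$ on $\mathcal R$, extended by zero, such that $\|(\tilde L-L_E)|_{\mathcal R}\|\le C/\lambda$. For every unit vector $u\in\operatorname{Ran}F_M$, the vector $\Pi_EJu$ lies within $C/\lambda$ of $\mathcal R$, and*
$$\sup_{t\in\mathbb R}\big\|\Pi_EJe^{-itH_\lambda}u-e^{-it\tilde L}\Pi_EJu\big\|\le C/\lambda .$$

**Remark.** In [FH] the Hamiltonian is extended from the tube to $N\Sigma$, using a complete metric. Theorems 2.1, 2.3 and 2.4 hold for that operator with the same proofs. Outside the tube we use only completeness and lower bounds on $V$ and $W$.

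## 3. Two examples

Let $\Sigma$ be the unit circle in $\mathbb R^2$ and let $V=0$. Take $W$ radial and equal to $\frac12(r-1)^2$ near $\Sigma$. At angular momentum $l$ the dilated Hamiltonian is
$$\lambda^2H_O+\frac{l^2-1/4}{2(1+y/\lambda)^2}.$$

For $l=0$, perturbation theory gives the lowest eigenvalue $\frac12\lambda^2-\frac18-\frac3{16}\lambda^{-2}+O(\lambda^{-4})$. So the correction $\Theta_\lambda$ is needed once $t$ is of order $\lambda^2$.

Next take $M\le\lambda^{1-\epsilon}$ and $M/4\le l^2/\lambda^2\le M/2$. After division by $\lambda^2$, the leading perturbation of $H_O$ is $-(l^2/\lambda^3)y$. The lowest radial eigenfunction is therefore, to first order, a Gaussian displaced by $l^2/\lambda^3$. Any spectral projection either fixes this eigenfunction or annihilates it. Thus for $\gamma=1$ the left side of (2.2) is at least $cM/\lambda$. The bound is optimal, and the energy $\lambda^3$ is its natural limit.

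For the second example, let $\Sigma$ consist of two circles exchanged by a reflection that preserves $V$ and $W$, with $W_2=y^2/2$. Take $\gamma=1$ on one circle and $\gamma=1/4$ on the other. Every $S$ commutes with the reflection, whereas $\Pi$ keeps the normal ground state on only one circle. Hence (2.2) fails for all large $\lambda$, and Theorem 2.3(b) cannot hold for every $\theta$ in general. We do not know whether it holds for every $\theta$ when $\Sigma$ is connected.

## 4. Co-ordinate expressions

From now on $h=1/\lambda$ is small. Adding a constant to $V$, we may assume $V\ge0$.

Choose co-ordinates $x$ on $\Sigma$ and an orthonormal normal frame. Then $\nabla_j=\partial_{x_j}-(b_j(x)y)\cdot\partial_y$ with antisymmetric matrices $b_j$. In the horizontal and vertical splitting, the Euclidean metric on $\mathcal U_\delta$ has diagonal blocks $(1-T_\nu)^2$ and $1$. Multiplication by $\varrho^{1/2}$ and dilation therefore turn $H_\lambda$ into
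$$L_\lambda=\tfrac12\nabla^*(1-T_{hy})^{-2}\nabla-\tfrac12\lambda^2\Delta_y+(\lambda^4W+V+K)(\sigma+hy).\tag{4.1}$$

To extend $L_\lambda$ to $N\Sigma$, choose $\tilde\chi\in C_0^\infty(\mathcal U_\delta)$ equal to $1$ near $\operatorname{supp}\chi$. Multiply both $(1-T_{hy})^{-2}-1$ and $(\lambda^4W+V+K)(\sigma+hy)-\lambda^2W_2$ by $\tilde\chi(\sigma+hy)$. We use the result only as a symmetric operator on Schwartz functions.

Put $P=h^2L_\lambda$. In a chart,
$$P=H_O-\tfrac12g^{jk}(x)\,h^2\partial_{x_j}\partial_{x_k}+h\sum_{|\alpha|+|\beta|\le2}a_{\alpha\beta}(x,y,h)(h\partial_x)^\alpha\partial_y^\beta ,\tag{4.2}$$
where every derivative of $a_{\alpha\beta}$ in $(x,y)$ is polynomially bounded in $y$, uniformly in $h$. On a fixed Schwartz function, Taylor's formula gives
$$L_\lambda=\lambda^2H_O+\lambda W_3+(H_B+W_4)+hL_1+O(h^2),\tag{4.3}$$
where $L_1$ reverses parity in $y$.

Using a finite atlas and a partition of unity, define
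$$\|w\|_k=\sum_{l+|\alpha|+|\beta|\le k}\|\langle y\rangle^l(h\partial_x)^\alpha\partial_y^\beta w\|,\qquad\langle y\rangle=(1+|y|^2)^{1/2}.$$
Let $1\le M\le2\lambda$. A family $w$ is *tame* if $\|w\|_k\le C_kM^{k/2}$ for all $k$. In the region $|y|\ge\delta/2h$ a tame family is $O(h^\infty)$ in each of these norms, since $hM^{1/2}\le(2h)^{1/2}$.

We also need a class of operators. Let $\mathcal A_k$ consist of the operators on $N\Sigma$ that in each chart are finite sums of terms
$$h^ja(x,h)(h\partial_x)^\alpha,\qquad j\ge k,\quad|\alpha|\le2j .$$
Here $a(x,h)$ is an integral operator in $y$ with kernel in $\mathcal S(\mathbb R^{2m})$. The kernel is smooth in $x$, with all derivatives bounded uniformly in $h$. This form is preserved by changes of chart.

Away from its spectrum, the resolvent of $H_O(\sigma)$ gains two orders in the oscillator Sobolev scale and depends smoothly on $\sigma$. Writing $\Pi$ as a contour integral and using $\Pi=\Pi^k$, we see that $\Pi\in\mathcal A_0$. Leibniz' rule gives the following properties.

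**(A1)** $\mathcal A_k\mathcal A_l\subset\mathcal A_{k+l}$. Each $\mathcal A_k$ is preserved by formal adjoints, and by multiplication on either side by $H_O$, by fibrewise resolvents and by smooth functions of $\sigma$.

**(A2)** If $X\in\mathcal A_k$ and $f\in C^\infty(\Sigma)$, then $[P-H_O,X]$ and $[f,X]$ belong to $\mathcal A_{k+1}$.

**(A3)** If $X\in\mathcal A_k$ and $w$ is tame, then $\|Xw\|_l\le C(hM)^kM^{l/2}$. In particular $Xw$ is tame.

For (A2), note that the second term of (4.2) has scalar coefficients. Its commutator with $X$ gains a factor $h$ and raises the order by at most one. The last term of (4.2) carries a factor $h$ and raises the order by at most two.

## 5. Proofs of the approximation theorems

We first need bounds on states of limited energy. Put $\mathcal L_M=\operatorname{Ran}F_M$.

**Lemma 5.1.** *For large $\lambda$ and $1\le M\le2\lambda$, we have $\dim\mathcal L_M\le\lambda^{2d}$. Uniformly over unit vectors $u\in\mathcal L_M$, the family $Ju$ is tame and*
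$$\int_{\mathbb R^d\setminus\mathcal U_{\delta/2}}(1+W)|u|^2=O(h^\infty).$$
*For such $u$ and for tame $w$,*
$$\begin{aligned}J^*Ju&=u+O(h^\infty),&JH_\lambda u&=L_\lambda Ju+O(h^\infty),\\ JJ^*w&=w+O(h^\infty),&H_\lambda J^*w&=J^*L_\lambda w+O(h^\infty).\end{aligned}\tag{5.1}$$
*The errors on $N\Sigma$ are $O(h^\infty)$ in every norm $\|\cdot\|_k$.*

*Proof.* Set $\hbar=hM^{-1/2}$ and $\ell=hM^{1/2}$. The operator
$$\hat H=h^2M^{-1}H_\lambda=-\tfrac12\hbar^2\Delta+\hbar^2V+\ell^{-2}W$$
is a contraction on $\mathcal L_M$. Let $r=\min(\operatorname{dist}(\cdot,\Sigma),\delta)$ and $\phi=(1+r^2/\ell^2)^{1/2}$. Then $\phi$ is bounded, $\hbar|\operatorname{grad}\phi|\le1$, and $\phi^2\le1+C\ell^{-2}W$.

Let $c_k$ be the supremum of $\|\phi^ku\|$ over the unit ball of $\mathcal L_M$. Integration by parts gives
$$\|\phi^k\ell^{-1}W^{1/2}u\|^2\le\operatorname{Re}\langle\phi^ku,\phi^k\hat Hu\rangle+\tfrac12k^2\|\phi^{k-1}u\|^2\le(1+k^2)c_k^2 .$$
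Thus $c_{k+1}\le C_kc_k$, and every $c_k$ is bounded. Outside $\mathcal U_{\delta/2}$ we have $\phi\ge c\lambda^{1/2}$, so the integral estimate follows.

On compact sets, $|(\hbar\partial)^\alpha(\hbar^2V+\ell^{-2}W)|\le C_\alpha\phi^2$. Also, $\phi$ varies by a bounded factor on balls of radius $\hbar$. Apply the interior elliptic estimate on such balls to
$$\tfrac12\hbar^2\Delta u=(\hbar^2V+\ell^{-2}W)u-\hat Hu,$$
multiply by $\phi^k$, and sum over a covering with bounded overlap. Since $\hat Hu$ is again in the unit ball of $\mathcal L_M$, we may use induction on $|\alpha|$, over shrinking neighbourhoods of $\overline{\mathcal U}_\delta$. This gives
$$\|\phi^k(\hbar\partial)^\alpha u\|_{L^2(\mathcal U_\delta)}\le C_{k,\alpha}.$$

On the tube, $\langle y\rangle\le M^{1/2}\phi$, while $h\partial_x$ and $\partial_y$ are $M^{1/2}\hbar$ times smooth vector fields. Hence $Ju$ is tame. The errors in (5.1) come from the region where $\chi\ne1$, and these bounds show that they are $O(h^\infty)$.

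Finally, $u\mapsto\chi u$ is injective on $\mathcal L_M$, and $\|\operatorname{grad}(\chi u)\|^2\le C\lambda^3\|\chi u\|^2$. Comparison with the Dirichlet Laplacian on $\mathcal U_\delta$ gives $\dim\mathcal L_M\le C\lambda^{3d/2}$. ∎

Fix a gap $\gamma$. The next lemma corrects $\Pi$ so that it nearly commutes with $P$.

**Lemma 5.2.** *There are symmetric operators $Q_k\in\mathcal A_0$, $k\ge1$, with $Q_1=\Pi$, such that $Q_{k+1}-Q_k$, $Q_k^2-Q_k$ and $[P,Q_k]$ belong to $\mathcal A_k$.*

*Proof.* By (A2), $[P,\Pi]\in\mathcal A_1$. Given $Q_k$, put $Q'=3Q_k^2-2Q_k^3$. Then $Q'-Q_k$ is a polynomial multiple of $Q_k^2-Q_k$, and $Q'^2-Q'$ is a polynomial multiple of its square. Write $\equiv$ for equality modulo $\mathcal A_{k+1}$. We have $Q'^2\equiv Q'$ and $Y:=[P,Q']\in\mathcal A_k$. Moreover
$$Y\equiv[P,Q'^2]\equiv\Pi Y+Y\Pi .$$
It follows that $\Pi Y\Pi\equiv0$ and $Y\equiv[\Pi,[\Pi,Y]]$.

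Let $R(z)=(z-H_O+\gamma)^{-1}$, and take a contour enclosing exactly the negative spectrum of $H_O-\gamma$. The operator
$$X=-\Big[\Pi,\ \frac1{2\pi i}\oint R(z)YR(z)\,dz\Big]\in\mathcal A_k$$
satisfies $X=\Pi X+X\Pi$ and $[H_O-\gamma,X]=-[\Pi,[\Pi,Y]]$. Since $Y^*=-Y$, both identities survive when we replace $X$ by its symmetric part. Put $Q_{k+1}=Q'+X$. Then
$$Q_{k+1}^2-Q_{k+1}\equiv\Pi X+X\Pi-X=0,\qquad[P,Q_{k+1}]\equiv Y+[H_O-\gamma,X]\equiv0 .\qquad∎$$

Let $G=W/\gamma$ in case (a) of Theorem 2.3, and $G=\chi W/\gamma$ in case (b). A virial identity shows that $G$ measures the normal energy
$$e(w)=\langle w,\gamma^{-1}H_Ow\rangle .$$

**Lemma 5.3.** *Let $1\le M\le2\lambda$. Let $u\in\mathcal L_M$ be a unit vector with $\|(H_\lambda-z)u\|\le1$ for some real $z$, and put $w=Ju$. Then*
$$|2\lambda^2\langle u,Gu\rangle-e(w)|\le ChM\,(1+e(w)).$$

*Proof.* The operator $\mathcal D=\gamma^{-1}(y\cdot\partial_y+m/2)$ is antisymmetric. By Lemma 5.1,
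$$|\langle w,[P,\mathcal D]w\rangle|\le2\|(P-h^2z)w\|\,\|\mathcal Dw\|\le Ch^2M .$$
We have $[H_O,\mathcal D]=2\gamma^{-1}(H_O-2W_2)$.

To compute $[P-H_O,\mathcal D]$ on the support of $w$, use (4.1). The field $y\cdot\partial_y$ commutes with $\nabla$. Applied to $(1-T_{hy})^{-2}$ it gives $O(h|y|)$, and applied to $h^{-2}W(\sigma+hy)-W_2$ it gives $O(h|y|^3)$. Commuting $h\nabla$ with $\gamma^{-1}$ produces a factor $h$. Thus $[P-H_O,\mathcal D]$ is a sum of terms
$$h\,a\,(h\partial_x)^\alpha\partial_y^\beta,\qquad|\alpha|+|\beta|\le2,\quad|a|\le C\langle y\rangle^{3-|\alpha|-|\beta|}.$$
Its expectation is at most $Ch\|\langle y\rangle w\|\,\|w\|_2\le ChM(1+e(w))$.

The same bound holds for $\lambda^2\langle u,Gu\rangle-\langle w,\gamma^{-1}W_2w\rangle$, which is $O(h\langle w,|y|^3w\rangle)+O(h^\infty)$. Combining the estimates proves the lemma. ∎

The next lemma is abstract. It says that for most values of a coupling constant, the perturbation is nearly scalar on every short spectral interval.

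**Lemma 5.4.** *Let $H(\theta)=H+\theta G$, $-1\le\theta\le2$, be non-negative self-adjoint operators defined as form sums on a common form domain, with $G\ge0$. Suppose that for $0\le\theta\le1$ the spectral subspace of $H(\theta)$ for $[0,b]$ has dimension at most $D$. Let $0<8\eta\le\kappa$.*

*Call $\theta\in[0,1]$ bad if there are a closed interval $I\subset[0,b]$ of length at most $\eta$, and unit vectors $u_\pm$ in the spectral subspace of $H(\theta)$ for $I$, such that*
$$\langle u_+,Gu_+\rangle-\langle u_-,Gu_-\rangle\ge\kappa .$$
*The bad set has outer measure at most $48\,bD^2\eta/\kappa^2$.*

*Proof.* Let $\Phi_k(\theta)$ be the infimum of $\sum_{i\le k}\langle v_i,H(\theta)v_i\rangle$ over orthonormal families in the form domain. This function is concave and non-decreasing. By Ky Fan's principle [F], it is the sum of the lowest $k$ eigenvalues whenever these lie below the essential spectrum.

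Put $s=4\eta/\kappa\le1/2$ and
$$\Delta_k(\theta)=2\Phi_k(\theta)-\Phi_k(\theta+s)-\Phi_k(\theta-s)\ge0 .$$

Suppose $\theta$ is bad, and that $k-1$ eigenvalues, counted with multiplicity, lie to the left of $I$. Then $k\le D$. As a trial family at $\theta\pm s$, use the eigenvectors of these $k-1$ eigenvalues together with $u_\mp$. Adding the two inequalities gives
$$\Delta_k(\theta)\ge s\kappa-2\eta=2\eta .$$

For any $k$ that occurs in this way, $\Phi_k(\theta)\le kb$. Since $H(-1)\ge0$ we have $H(2)\le3H(\theta)$, so $0\le\Phi_k\le3kb$ on $[-1,2]$. By concavity the slope of $\Phi_k$ is at most $6kb$ on $[-1/2,2]$. Hence
$$\int_0^1\Delta_k\,d\theta\le\int_0^s\big(\Phi_k(\theta)-\Phi_k(\theta-s)\big)\,d\theta\le6kbs^2 .$$
The set where $\Delta_k\ge2\eta$ therefore has measure at most $48kb\eta/\kappa^2$. Now sum over $k\le D$. ∎

Returning to $H_\lambda$, call $\lambda$ *$N$-resonant* if there are a closed interval $I\subset[0,\lambda^3]$ of length at most $\lambda^{-N}$, and unit vectors $u_\pm$ in its spectral subspace, with
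$$\langle u_+,Gu_+\rangle-\langle u_-,Gu_-\rangle\ge\lambda^{-3}.$$

**Proposition 5.5.** *Fix $N\ge1$ and $0<\epsilon<1$. If $\lambda$ is sufficiently large and not $N$-resonant, some spectral projection $S$ of $H_\lambda$ satisfies*
$$\|(Q_5J-JS)F_M\|\le(hM)^4\qquad\text{for all }1\le M\le\lambda^{1-\epsilon}.\tag{5.2}$$

*Proof.* Put $M_*=2\lambda^{1-\epsilon}$, $\tau=hM_*$, $D=\lambda^{2d}$ and $\zeta=\lambda^{-N}/D$. Divide the eigenvalues in $[0,M_*\lambda^2]$ into clusters, cutting wherever consecutive eigenvalues differ by more than $\zeta$. Each cluster has diameter at most $\lambda^{-N}$. Keep the clusters that meet $[0,\lambda^{3-\epsilon}]$. Each is at distance more than $\zeta$ from the rest of the spectrum. Let $p_i$ be their spectral projections, and let $p=\sum p_i$.

Choose $k\ge5$ so that $\lambda^2\tau^k\le h^6\zeta/D$ for large $\lambda$, and put $\hat Q=J^*Q_kJ$. By Lemma 5.2, (A3) and (5.1), unit vectors $u\in\mathcal L_{M_*}$ satisfy
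$$\|[H_\lambda,\hat Q]u\|+\|(\hat Q^2-\hat Q)u\|\le Ch^6\zeta/D .$$
If $u$ is an eigenvector in the $i$th cluster, the spectral theorem gives $\|(1-p_i)\hat Qu\|\le Ch^6/D$. Summing over an orthonormal basis of eigenvectors, we obtain
$$\Big\|\hat Qp-\sum_iB_i\Big\|\le Ch^6,\qquad B_i=p_i\hat Qp_i .\tag{5.3}$$

Since $\hat Q$ is symmetric, it follows that $B_i^2-B_i=O(h^6)$. Thus a unit eigenvector $u\in\operatorname{Ran}p_i$ of $B_i$ has an eigenvalue within $Ch^6$ of some $s\in\{0,1\}$. For $w=Ju$ we then have $Q_kw=sw+O(h^6)$.

We claim that $s$ is the same for all eigenvectors of $B_i$. Choose $0<c<1$ so that the spectrum of $\gamma^{-1}H_O$ avoids $(1-c,1+c)$. If $s=1$, then since $\gamma^{-1}H_O(Q_k-\Pi)\in\mathcal A_1$,
$$e(w)=\langle\gamma^{-1}H_OQ_kw,w\rangle+O(h^6M_*)=\langle\gamma^{-1}H_O\Pi w,w\rangle+O(\tau)\le1-c+O(\tau).$$
If $s=0$, then $\|\Pi w\|=O(\tau)$, and so $e(w)\ge1+c-O(\tau)$.

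Since $\tau\to0$, Lemma 5.3 shows that $2\lambda^2\langle u,Gu\rangle$ is at most $1-c/2$ in the first case and at least $1+c/2$ in the second. If both cases occurred in one cluster, $\lambda$ would be $N$-resonant. This proves the claim.

Hence $B_i=s_ip_i+O(h^6)$ with $s_i\in\{0,1\}$. Put $S=\sum s_ip_i$. The $B_i$ act in orthogonal subspaces, so (5.3) gives $\|(\hat Q-S)p\|\le Ch^6$. For a unit vector $u\in\mathcal L_M$ with $M\le\lambda^{1-\epsilon}$,
$$JSu=Q_kJu+O(h^6)=Q_5Ju+O((hM)^5).$$
As $h\le hM\le h^\epsilon$, this implies (5.2) for large $\lambda$. ∎

*Proof of Theorem 2.3.* Let $\mathcal E$ be the set of $\lambda$ for which no $S$ satisfies (5.2), together with a bounded initial interval. Since $Q_5-\Pi\in\mathcal A_1$, (5.2) implies (2.2). By (5.1) it also gives $J^*\Pi JF_M=SF_M+O(hM)$, which implies (2.3).

It remains to show that $\mathcal E$ is thin. For each $N$, all sufficiently large elements of $\mathcal E$ are $N$-resonant. So it suffices to show that, for large $N$, the $N$-resonant values beyond $\Lambda$ have outer measure $O(\Lambda^{4d+13-N})$.

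In case (a), write $\lambda^4=j+\theta$, with $j$ a large integer and $0\le\theta\le1$. Apply Lemma 5.4 with $W$ as the perturbation and
$$b=(j+1)^{3/4},\quad D=(j+1)^{d/2},\quad\eta=j^{-N/4},\quad\kappa=\gamma(j+1)^{-3/4}.$$
The resonant $\theta$ have outer measure $O(j^{(4d+9-N)/4})$. Sum over $j\ge\Lambda^4-1$ and use $d\lambda\le d\theta$.

In case (b), it is enough by translation to consider $0\le\theta\le1$. For large fixed $\lambda$ we have $H_\lambda-G\ge0$, and Lemma 5.4 applies to $H_\lambda+\theta G$. The set of $\theta$ for which $\lambda$ is $N$-resonant has measure $O(\lambda^{4d+9-N})$.

The set of resonant pairs $(\lambda,\theta)$ with $\lambda$ large is closed. Indeed, $G$ is bounded, the resolvent is norm continuous in $(\lambda,\theta)$, and the spectrum below $2\lambda^3$ is finite. By Fubini's theorem, for almost every $\theta$ and every large integer $N$, the function $\lambda^{N-4d-11}$ is integrable over the $N$-resonant $\lambda$. This gives the required bound. With two parameters $\theta_\pm$, the same argument applies after one more integration. ∎

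*Proof of Theorem 2.4.* By the preceding proof, (5.2) holds for both $\gamma_+$ and $\gamma_-$ outside a thin set, with $\epsilon=1/2$. Mark the corresponding objects by $\pm$, and put $S=S_+(1-S_-)F_M$. Two applications of (2.2) give
$$\Pi_EJu=JSu+O(h)\|u\|,\qquad u\in\mathcal L_M.\tag{5.4}$$

Let $Q=Q_5^+-Q_5^-$. Then $Q-\Pi_E\in\mathcal A_1$ and $[P,Q]\in\mathcal A_2$. Put $X=(1-\Pi_E)Q\Pi_E\in\mathcal A_1$. By (A2), modulo $\mathcal A_2$,
$$0\equiv(1-\Pi_E)[P,Q]\Pi_E\equiv(1-\Pi_E)P\Pi_E+(H_O-E)X .$$
Thus $X\equiv-R_EP\Pi_E$.

Take a unit vector $u\in\operatorname{Ran}S$, and put $w=Ju$ and $f=\Pi_Ew$. By (5.2), $\|Qw-w\|\le Ch^4$. Integration by parts gives $\|v\|_k^2\le C\|v\|\,\|v\|_{2k}$, so $Qw-w=O(h^2)$ in every norm $\|\cdot\|_k$. In these norms,
$$w-f=(1-\Pi_E)(Q-\Pi_E)w+O(h^2).$$
This shows first that $w-f=O(h)$, and then that
$$w-f=Xf+O(h^2)=-R_EPf+O(h^2).$$
Since $\Pi_EP(1-\Pi_E)\in\mathcal A_1$, we get $\Pi_EPw=h^2L_Ef+O(h^3)$.

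Let $Z$ be the restriction of $\Pi_EJ$ to $\operatorname{Ran}S$. On this space we have shown that
$$ZH_\lambda=L_EZ+O(h),\qquad Z^*Z=1+O(h^2).$$
Since $Z^*L_EZ$ is symmetric, $[Z^*Z,H_\lambda]=O(h)$. The binomial series then gives $[(Z^*Z)^{-1/2},H_\lambda]=O(h)$. Therefore the isometry $U=Z(Z^*Z)^{-1/2}$ satisfies $UH_\lambda=L_EU+O(h)$.

Put $\mathcal R=\operatorname{Ran}U$ and $\tilde L=UH_\lambda U^*$. By (5.4), $\Pi_EJu=USu+O(h)$ for every unit vector $u\in\mathcal L_M$. Apply this to $u$ and to $e^{-itH_\lambda}u$, and use $USe^{-itH_\lambda}=e^{-it\tilde L}US$. ∎

*Proof of Theorem 2.1.* Fix $\mathcal F$, with $H_O=E$ and $\bar H=\mu$ on it, and put $z=\lambda^2E+\mu$. For a unit vector $f\in\mathcal F$ define the Schwartz functions
$$\begin{aligned}f_1&=-R_EW_3f,\\ f_2&=-R_E\big(W_3f_1+(H_B+W_4-\mu)f\big),\\ f_3&=-R_E\big(W_3f_2+(H_B+W_4-\mu)f_1+L_1f\big).\end{aligned}$$

In the first line, the function to which $R_E$ is applied is orthogonal to $\operatorname{Ran}\Pi_E$ by (2.1). The same holds in the second line because $\bar Hf=\mu f$. If $q=2$ it holds in the third line by parity. Put $f_\lambda=f+hf_1+h^2f_2+h^3f_3$. By (4.3) and (5.1),
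$$\|(H_\lambda-z)J^*f_\lambda\|\le Ch^q.\tag{5.5}$$
Duhamel's formula gives the first assertion of (b). If $W_3=W_4=0$, then $(H_B+\lambda^2H_O-z)(f+h^2f_2)=O(h^2)$, which gives the second.

For (a), choose constant gaps $\gamma_\pm$ that isolate $E$, and take $M=E+1$. Let $\lambda$ lie outside their two exceptional sets, so that we have $S$ as in (5.4). Let $2a$ be the distance from $\mu$ to the rest of the spectrum of $\bar H$ in $\operatorname{Ran}\Pi_E$. Let $p$ be the product of $S$ and the spectral projection of $H_\lambda$ for $[z-a,z+a]$, and put $\mathcal M=\operatorname{Ran}p$. From (5.4) and (5.5),
$$pJ^*f=J^*f+O(h),\qquad f\in\mathcal F,\ \|f\|=1.\tag{5.6}$$

We next show that $\dim\mathcal M\le\dim\mathcal F$ for large $\lambda$. Let $u\in\mathcal M$ be a unit vector and put $w=Ju$. Then $\|(1-\Pi_E)w\|\le Ch$. Together with (2.1) and tameness, this gives
$$\lambda^2\langle w,(H_O-E)w\rangle\ge-C,\qquad\lambda|\langle w,W_3w\rangle|\le C .$$
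On the other hand, $\langle w,(L_\lambda-\lambda^2E)w\rangle\le C$. Formula (4.1) now yields $\|\nabla w\|\le C$. Since $\|w\|_2$ is also bounded, Rellich's theorem shows that these $w$ form a precompact subset of $L^2(N\Sigma)$.

Suppose the dimension bound failed along a sequence $\lambda\to\infty$. We could then choose $w\perp\mathcal F$ and pass to a limit. This limit would be a unit vector in $\operatorname{Ran}\Pi_E$ orthogonal to $\mathcal F$. But (5.5), applied to any other eigenvector $f'$ of $\bar H$ in $\operatorname{Ran}\Pi_E$, gives $\langle w,f'\rangle=O(h)$. The limit would therefore vanish, a contradiction.

By (5.6) and the dimension bound, $pJ^*:\mathcal F\to\mathcal M$ is bijective. Its unitary part $U$ satisfies $U=J^*|_{\mathcal F}+O(h)$. On $\mathcal F$ define
$$\Theta_\lambda=U^*(H_\lambda-z)U .$$
The map $f\mapsto pJ^*f_\lambda$ is onto $\mathcal M$ with bounded inverse, and $p$ commutes with $H_\lambda$. Hence (5.5) gives $\|\Theta_\lambda|_{\mathcal F}\|\le Ch^q$. Uniformly in $t\in\mathbb R$,
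$$Je^{-itH_\lambda}J^*f=JUe^{-it(z+\Theta_\lambda)}f+O(h)=e^{-it(z+\Theta_\lambda)}f+O(h).$$
For those $\lambda$ not covered by this construction, set $\Theta_\lambda=0$ on $\mathcal F$.

We have used countably many thin sets $\mathcal E_j$. Choose $\Lambda_j$ so that $|\mathcal E_j\cap[\Lambda,\infty)|\le2^{-j}\Lambda^{-j}$ for $\Lambda\ge\Lambda_j$. Then $\mathcal E=\bigcup_j(\mathcal E_j\cap[\Lambda_j,\infty))$ is thin and contains each $\mathcal E_j$ up to a bounded set. Finite sums of joint eigenvectors are dense, and both evolutions are contractions. This proves (a). ∎

## 6. Proof that the exceptional set is needed

We use the familiar fact that eigenvalue crossings have codimension two; see Teytel [T] for a general result. Here is a proof in the form we need.

**Lemma 6.1.** *For $v$ in a residual subset of $\mathcal V$, and for all $\lambda>1$, every eigenvalue of $H_\lambda+v$ below the essential spectrum is simple.*

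*Proof.* For $k\ge1$ and $r\ge2$, let $\Omega_{k,r}$ be the set of $(\lambda,v)$ for which the eigenvalues numbered $k,\dots,k+r-1$ form a single eigenvalue of multiplicity exactly $r$ below the essential spectrum. Fix a point of $\Omega_{k,r}$.

By analytic perturbation theory [K, Chapter VII], the total eigenspace of this group has a real orthonormal basis $u_1,\dots,u_r$ that depends smoothly on $(\lambda,v)$ nearby. Here $v$ varies in the supremum norm. Put $m_{ij}=\langle u_i,(H_\lambda+v)u_j\rangle$ and $\Psi=(m_{12},m_{11}-m_{22})$. Then $\Psi$ vanishes on $\Omega_{k,r}$ near the chosen point. At that point its derivative in a direction $v'\in\mathcal V$ is
$$\Big(\int v'u_1u_2,\ \int v'(u_1^2-u_2^2)\Big).$$

The functions $u_1u_2$ and $u_1^2-u_2^2$ are linearly independent on $B$. Indeed, any non-trivial real combination of them factors as a product of two non-zero eigenfunctions, and by unique continuation neither factor vanishes on an open set. So there are $v_1,v_2\in\mathcal V$ such that the derivative of $\Psi$ along $\operatorname{span}(v_1,v_2)$ is invertible throughout a small neighbourhood.

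Take a smaller neighbourhood $I\times\mathcal O$, where $I$ is a compact interval and $\mathcal O$ is closed. The set of $v\in\mathcal O$ such that $\Psi(\lambda,v)=0$ for some $\lambda\in I$ is closed. By the implicit function theorem, its intersection with any plane $v+\operatorname{span}(v_1,v_2)$ lies in countably many smooth curves. It is therefore nowhere dense. Since $\mathcal V$ is separable, countably many such neighbourhoods cover all the sets $\Omega_{k,r}$. ∎

*Proof of Theorem 2.2.* Take $v$ as in Lemma 6.1, absorb it into $V$, and add a constant so that $V\ge0$. Let $z_k(\lambda)$ be the $k$th eigenvalue of $H_\lambda$ and $u_k(\lambda)$ a normalized eigenvector. Let $\Pi_{\mathcal F}$ be the projection onto $\mathcal F$.

Choose a large $\lambda_1\notin\mathcal E$. The space $\mathcal M$ in the proof of Theorem 2.1 contains an eigenvector $u_k(\lambda_1)$, and for this $k$ the function
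$$b(\lambda)=\|\Pi_{\mathcal F}Ju_k(\lambda)\|^2$$
satisfies $b(\lambda_1)>1/2$. For $\lambda\ge\lambda_1$, the min-max principle gives
$$z_k(\lambda)\le(\lambda/\lambda_1)^4z_k(\lambda_1)<w_0\lambda^4 .$$
So this eigenvalue remains below the essential spectrum. It is always simple, and hence $b$ is continuous.

Let $E_0<E$ be the lowest eigenvalue of $H_O$. Using $k$ quasimodes (5.5) from $\operatorname{Ran}\Pi_{E_0}$ as trial functions, we find $z_k(\lambda)\le\lambda^2E_0+C_k$. Applying (5.5) to $\mathcal F$, we conclude that $b(\lambda)\to0$ as $\lambda\to\infty$. Thus $b(\lambda')=1/2$ for some $\lambda'>\lambda_1$.

At $\lambda'$, put $\psi'=\sqrt2\,\Pi_{\mathcal F}Ju_k$. This is a unit vector in $\mathcal F$, and $\langle u_k,J^*\psi'\rangle=1/\sqrt2$. By (5.5), $z_k=\lambda'^2E+O(1)$. Lemma 5.1 then gives $\|Ju_k\|=1+o(1)$ as $\lambda_1\to\infty$, and so $\operatorname{dist}(Ju_k,\mathcal F)=1/\sqrt2+o(1)$.

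Since $z_k$ is simple, the time averages of $e^{itz_k}e^{-itH_{\lambda'}}J^*\psi'$ converge to $u_k/\sqrt2$. Consequently
$$\sup_t\ \operatorname{dist}\big(Je^{-itH_{\lambda'}}J^*\psi',\mathcal F\big)\ge\tfrac12-o(1).$$
Let $\lambda_1\to\infty$, and pass to a subsequence along which $\psi'$ converges in the finite dimensional space $\mathcal F$. This proves the theorem. ∎

**Remark.** At a given large $\lambda$, the proof of Theorem 2.1(a) for $\mathcal F$ used (2.2) only at that $\lambda$, for the two gaps adjacent to $E$. Theorem 2.2 therefore shows that the exceptional set in Theorem 2.3(a) cannot be omitted either.
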